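\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Flexible list coloring of $d$-degenerate graphs\\
from lists of size $d+o(d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every $d$-degenerate graph, lists of size $d+o(d)$ suffice to
satisfy a $1/(d+1)$ fraction of any set of color requests. The fraction is
optimal and the list size is asymptotically optimal. The best previous list size
was $(2-1/e)d+O(1)$. The same method shows that the fractional list packing
number of a $d$-degenerate graph is at most $d+O(d^{3/4}\log d)$, where the best
previous bound was $2d$. We also improve the known satisfaction ratios for lists
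of size $d+O(1)$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{$k$-assignment} $L$ gives each vertex $v$
a list $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring $f$
with $f(v)\in L(v)$ for all $v$. A graph is \emph{$d$-degenerate} if its
vertices can be ordered so that each has at most $d$ earlier neighbors.

The following notions are due to Dvo\v{r}\'ak, Norin and Postle~\cite{DNP}. A
graph $G$ is \emph{$(k,\epsilon)$-flexible} if, for every $k$-assignment $L$,
every $\widehat V\subseteq V(G)$ and all requests $r(v)\in L(v)$
($v\in\widehat V$), some $L$-coloring satisfies at least $\epsilon|\widehat V|$
requests. It is \emph{weighted $(k,\epsilon)$-flexible} if, for every
$k$-assignment $L$ and all weights $w(v,c)\ge0$, some $L$-coloring $f$ satisfies
\[
 \sum_v w(v,f(v))\ \ge\ \epsilon\sum_v\sum_{c\in L(v)}w(v,c).
\]
The weighted property implies the unweighted one. By the minimax theorem, it
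holds if and only if every $k$-assignment $L$ has a random $L$-coloring $f$ with
$\Pr[f(v)=c]\ge\epsilon$ for all $v$ and all $c\in L(v)$. The least $k$ for
which $G$ is weighted $(k,1/k)$-flexible is the \emph{fractional list packing
number} $\chi_\ell^\bullet(G)$ of~\cite{CCDK2}.

If all $d$-degenerate graphs are $(k,\epsilon)$-flexible, then $k\ge d+1$ and
$\epsilon\le1/(d+1)$, as $K_{d+1}$ shows.

\subsection*{Best previous results}

\begin{itemize}
\item \emph{The optimal ratio.} Adak et al.~\cite[Theorem 3]{Adak} proved that
$d$-degenerate graphs are
$\bigl(\lfloor(2-\frac1e)(d+2)\rfloor,\frac1{d+1}\bigr)$-flexible. They asked
whether the list size can be decreased.

\item \emph{Fractional packing.} Cambie, Cames van Batenburg, Davies and Kang
showed that, for $d\ge2$, the maximum of $\chi_\ell^\bullet$ over $d$-degenerate
graphs is at most $2d$~\cite{CCDK1} and at least $d+2$~\cite{CCDK2}. This gap is
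highlighted as an open problem by Cambie and Cames van Batenburg~\cite{CC}.

\item \emph{Lists of size $d+2$.} Improving on~\cite{DNP}, Kaul, Mathew, Mudrock
and Pelsmajer~\cite{KMMP} obtained the ratio $2^{-(d+1)}$, which was extended to
weighted flexibility in~\cite{CC}. Adak et al.~\cite[Theorem 1]{Adak} obtained
the unweighted ratio $1/((d+1)(d^2+d+1))$.
\end{itemize}

\subsection*{New results}

Our main theorem replaces the constant $2-1/e$ by the optimal constant $1$.
Here $d_0$ is an absolute constant.

\begin{theorem}\label{thm:main}
Let $d\ge d_0$, let $G$ be $d$-degenerate, and let $K$ be an integer with
\[
 K\ \ge\ d+25\,\frac{d\ln\ln d}{\ln d}.
\]
For every $K$-assignment $L$ and all requests $r(v)\in L(v)$ $(v\in V(G))$,
there is a random $L$-coloring $f$ with $\Pr[f(v)=r(v)]=\frac1{d+1}$ for every
$v$. In particular, $G$ is $\bigl(K,\frac1{d+1}\bigr)$-flexible.
\end{theorem}

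Thus the least list size that guarantees the ratio $1/(d+1)$ is $(1+o(1))d$.
The second theorem determines the largest fractional list packing number of a
$d$-degenerate graph asymptotically.

\begin{theorem}\label{thm:pack}
Let $d\ge d_0$, let $G$ be $d$-degenerate, and let $K\ge d+40\,d^{3/4}\ln d$ be
an integer. For every $K$-assignment $L$ there is a random $L$-coloring $f$ such
that each $f(v)$ is uniformly distributed on $L(v)$. In particular,
$\chi_\ell^\bullet(G)\le d+\lceil40\,d^{3/4}\ln d\rceil$.
\end{theorem}

The third theorem concerns short lists and has a separate, short proof.

\begin{theorem}\label{thm:short}
Let $d,m\ge1$ be integers and let $G$ be $d$-degenerate.
\begin{enumerate}
\item[(a)] $G$ is weighted $\bigl(d+2,\ 4/(d+2)^3\bigr)$-flexible.
\item[(b)] For $k=d+1+m$, the graph $G$ is weighted
$\bigl(k,\ 1/(2ek(d+1)^{1+1/m})\bigr)$-flexible.
\end{enumerate}
\end{theorem}

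Part (a) improves the ratio of \cite[Theorem 1]{Adak} for all $d\ge2$, by a
factor tending to $4$, and it holds in the stronger weighted sense. It also
beats $2^{-(d+1)}$ for $d\ge7$. Part (b) gives the ratio $\Omega(d^{-5/2})$ for
lists of size $d+3$, and $\Omega(d^{-2})$ for lists of size
$d+1+\lceil\ln d\rceil$.

\subsection*{Method and credit}

For Theorems~\ref{thm:main} and~\ref{thm:pack} we give every color a random
time, and we build a partial coloring one color class at a time. Each vertex
receives a nearly uniform color and is rarely left uncolored.

The difficulty is to complete this coloring. A vertex may have arbitrarily many
later neighbors, so it cannot respect their colors, and recoloring can cascade
through the graph. We let each vertex that needs a new color choose among its
$b$ \emph{latest} available colors. Then a color of time at most $t$ is
disturbed essentially only when many colors of time at most $t-b$ have been
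disturbed. So the cascade has only $O(d/b)$ levels, whatever the size of the
graph.

Two ideas come from~\cite{Adak}. One is to order the palette randomly. The other
is to keep every color probability at most $1/(d+1)$, so that a union bound
makes each request available often enough. Adjusting a coin to obtain an exact
selection probability is standard in the semi-random method~\cite{MR} and in
online contention resolution~\cite{EFGT}. Theorem~\ref{thm:short} combines the
argument of \cite[Theorem 1]{Adak} with a local ratio decomposition~\cite{BBFR}.

Besides the minimax theorem, we use the Dvoretzky--Kiefer--Wolfowitz inequality
in Massart's form~\cite{Massart}: if $F_k$ is the empirical distribution
function of $k$ independent samples from a continuous distribution function $F$,
then
\begin{equation}\label{eq:dkw}
 \Pr\bigl[\sup\nolimits_x|F_k(x)-F(x)|>\delta\bigr]\le2e^{-2k\delta^2}
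 \qquad(\delta>0).
\end{equation}

Throughout, we fix an ordering $<$ of $V(G)$ in which the set $N^-(v)$ of
earlier neighbors of each vertex $v$ has size at most $d$.

\section{Stage 1: a random partial coloring}\label{sec:one}

In Sections~\ref{sec:one}--\ref{sec:proofs}, $d$ is large and $b$ is a positive
integer to be chosen later. Put
\begin{gather*}
 M=\lceil2d^{3/4}\rceil,\qquad k_0=d+\lceil18M\ln d\rceil,\qquad T=k_0+M,
 \qquad k=T+2M+3b,\\
 Q=d/b,\qquad \eta=5d\exp\bigl(-\tfrac43d^{1/4}\bigr).
\end{gather*}
We assume that $k\le2d$. In particular $M\le d$ and $Q\ge3$. Let $L$ be a
$k$-assignment of $G$.

\subsection*{The schedule}

Define $s_0=d$ and, for $j\ge1$,
\[
 h_j=\frac1{s_{j-1}+6M},\qquad s_j=(1-h_j)s_{j-1}.
\]
Then
\begin{equation}\label{eq:s}
 0<s_{j-1}-s_j<1\quad(j\ge1),\qquad\text{and}\qquad s_{k_0}\le d^{-2}.
\end{equation}
The first assertion is immediate. For the second, let $\Phi(s)=s+6M\ln s$. We
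have
\[
 \Phi(s_{j-1})-\Phi(s_j)=h_js_{j-1}-6M\ln(1-h_j)\ge h_j(s_{j-1}+6M)=1.
\]
Hence $6M\ln s_{k_0}\le\Phi(s_{k_0})\le d+6M\ln d-k_0\le-12M\ln d$.

\subsection*{The process}

Give each color $c\in\bigcup_vL(v)$ a \emph{time} $\tau(c)$, uniform in $[0,k]$.
Give each pair $(v,c)$ with $c\in L(v)$ a \emph{coin} $\xi(v,c)$, uniform in
$[0,1]$. All these variables are independent. Almost surely the times are
distinct and positive. For real $t$ let
\[
 n_v(t)=|\{c\in L(v):\tau(c)\le t\}|.
\]
Set $h(v,c)=h_j$ if $c$ is the $j$th earliest color of $L(v)$, and $h(v,c)=0$ if
$c\notin L(v)$.

Condition on $\tau$. Initially every vertex is \emph{active}, and it stays
active until it \emph{retires}. We process the colors in order of increasing
time. When we reach $c$, let $X_c$ be the set of active vertices whose list
contains $c$. Let $\cH_c$ denote the history, consisting of $\tau$ and the coins
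of all earlier colors. It determines $X_c$. Call $v\in X_c$ \emph{crowded at
$c$} if
\[
 Mh(v,c)+\sum_{u\in N^-(v)\cap X_c}h(u,c)>1 .
\]
Now go through the vertices $v\in X_c$ in the order $<$.
\begin{itemize}
\item Suppose $v$ is crowded at $c$. If $\xi(v,c)\le h(v,c)$, then $v$ retires
without a color.
\item Suppose $v$ is not crowded at $c$. Let $p(v,c)$ be the conditional
probability, given $\cH_c$, that no vertex of $N^-(v)$ receives $c$. If no
vertex of $N^-(v)$ has received $c$ and $\xi(v,c)\le h(v,c)/p(v,c)$, then $v$
receives the color $\varphi(v)=c$ and retires.
\end{itemize}
In all other cases $v$ stays active. The result $\varphi$ is a proper partial
$L$-coloring, and the process has the following properties.
\begin{enumerate}
\item[(P1)] Given $\cH_c$, each $v\in X_c$ retires at $c$ with probability
exactly $h(v,c)$.
\item[(P2)] If $v$ retires at $c$, then $\xi(v,c)\le1/M$.
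\item[(P3)] Everything that happens to $v$ is determined by $\tau$ and the coins
of the vertices $u\le v$.
\end{enumerate}
These follow by induction along the process. If $v$ is not crowded, then (P1)
for earlier vertices and the union bound give $p(v,c)\ge Mh(v,c)$. So the
threshold $h(v,c)/p(v,c)$ is well defined and at most $1/M$. The coin $\xi(v,c)$
is independent of $\cH_c$ and of the coins of earlier vertices, so (P1) and (P2)
follow. For crowded $v$ they are immediate. For (P3), note that $p(v,c)$ and the
inequality defining crowdedness depend only on $\tau$ and $X_c\cap\{u:u<v\}$.

Say that $v$ is \emph{active at time $t$} if it does not retire at any color of
time at most $t$. By (P1),
\begin{equation}\label{eq:active}
 \Pr[v\text{ is active at time }t\mid\tau]
 =\prod_{j=1}^{n_v(t)}(1-h_j)=\frac{s_{n_v(t)}}d .
\end{equation}
The rank in time of a fixed color $c\in L(v)$ within $L(v)$ is uniform on
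$\{1,\dots,k\}$. Therefore
\begin{equation}\label{eq:marg}
 \Pr[\varphi(v)=c]\le\Pr[v\text{ retires at }c]
 =\frac1k\sum_{j=1}^k\frac{s_{j-1}-s_j}d\le\frac1k .
\end{equation}

\subsection*{Concentration}

Let $a_v(t)$ be the number of vertices of $N^-(v)$ that are active at time $t$.
Put $\gamma=\exp(-M^3/(6d^2))$.

\begin{lemma}\label{lem:conc}
For every fixed $\tau$, every vertex $v$ and every real $t$,
\[
 \Pr\bigl[a_v(t)>\E[a_v(t)\mid\tau]+M\bigm|\tau\bigr]\le\gamma .
\]
\end{lemma}

\begin{proof}
All probabilities in this proof are conditional on $\tau$. Let $U=N^-(v)$, and
let $c_1,\dots,c_n$ be all the colors of time at most $t$, in order. For
$u\in U$ and $0\le i\le n$ put
\[
 \pi_{u,i}=\prod_{l=i+1}^n\bigl(1-h(u,c_l)\bigr)\in[0,1].
\]
These numbers are deterministic, and
$\pi_{u,i}-\pi_{u,i-1}=\pi_{u,i}h(u,c_i)$.

Let $Z_i$ be the sum of $\pi_{u,i}$ over those $u\in U$ that are still active
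after $c_1,\dots,c_i$ have been processed. Then $Z_n=a_v(t)$, and
$Z_0=\E a_v(t)$ by \eqref{eq:active}. Let $Y_i$ be the sum of $\pi_{u,i}$ over
those $u\in U$ that retire at $c_i$, and let $\mu_i=\E[Y_i\mid\cH_{c_i}]$. By
(P1),
\[
 Z_i-Z_{i-1}=\mu_i-Y_i .
\]

If $u<u'$ both retire at $c_i$, then $\xi(u',c_i)\le1/M$ by (P2). By (P3), this
coin has no influence on $u$. So, given $\cH_{c_i}$, they both retire at $c_i$
with probability at most $h(u,c_i)/M$. Expanding the square gives
\[
 \E[Y_i^2\mid\cH_{c_i}]\le\sigma_i:=
 \Bigl(1+\frac{2d}M\Bigr)\sum_{u\in U}\pi_{u,i}h(u,c_i).
\]
For each $u$, the sum $\sum_i\pi_{u,i}h(u,c_i)$ telescopes and is at most $1$.
Hence $\sum_i\sigma_i\le3d^2/M$.

For $x\ge0$ we have $e^{-x}\le1-x+x^2/2$. So, for $\theta>0$,
\[
 \E\bigl[e^{\theta(Z_i-Z_{i-1})}\bigm|\cH_{c_i}\bigr]
 \le e^{\theta\mu_i}\bigl(1-\theta\mu_i+\theta^2\sigma_i/2\bigr)
 \le e^{\theta^2\sigma_i/2}.
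\]
The $\sigma_i$ are deterministic, so
$\E e^{\theta(Z_n-Z_0)}\le\exp(3\theta^2d^2/(2M))$. Markov's inequality with
$\theta=M^2/(3d^2)$ gives $\Pr[Z_n-Z_0>M]\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:good}
The following hold for every vertex $v$.
\begin{enumerate}
\item[(a)] The probability that $v$ is crowded at some color is at most $\eta$.
\item[(b)] For each $t\in[0,T]$, with probability at least $1-\eta$,
\begin{equation}\label{eq:room}
 k-n_v(t)\ \ge\ a_v(t-b)+2b-1 .
\end{equation}
\item[(c)] The probability that $v$ is active at time $T$ is at most
$\eta+d^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\tau$ \emph{regular} if $|n_u(t)-t|\le M$ for all $u\in N^-(v)\cup\{v\}$
and all $t\in[0,k]$. By \eqref{eq:dkw}, $\tau$ is irregular with probability at
most $2(d+1)e^{-2M^2/k}\le2(d+1)\gamma$. Moreover
\[
 2(d+1)\gamma+k\gamma\le5d\gamma\le\eta .
\]
So it suffices to fix a regular $\tau$ and to bound the conditional
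probabilities of the three bad events by $k\gamma$, $\gamma$ and $d^{-3}$,
respectively.

(a) Let $c$ be the $j$th earliest color of $L(v)$. Choose $0\le t<\tau(c)$ so
that no color has its time in $(t,\tau(c))$. Then $n_v(t)=j-1$. For
$u\in N^-(v)\cup\{v\}$, regularity gives $|n_u(t)-(j-1)|\le2M$, so
$|s_{n_u(t)}-s_{j-1}|\le2M$ by \eqref{eq:s}. Using \eqref{eq:active}, we get
\[
 \E[a_v(t)\mid\tau]\le s_{j-1}+2M,\qquad
 h(u,c)\le\frac1{s_{n_u(t)}+6M}\le\frac1{s_{j-1}+4M}.
\]
By Lemma~\ref{lem:conc}, $a_v(t)\le s_{j-1}+3M$ except with probability at most
$\gamma$. When this holds,
\[
 Mh(v,c)+\sum_{u\in N^-(v)\cap X_c}h(u,c)\le\frac{M+a_v(t)}{s_{j-1}+4M}\le1,
\]
so $v$ is not crowded at $c$. Now sum over the $k$ colors of $L(v)$.

(b) For $u\in N^-(v)$ we have $n_u(t-b)\ge t-b-M=k_0-(T-t+b)$. This also holds
when $t-b<0$. Since $T-t+b\ge0$, \eqref{eq:s} gives
$s_{n_u(t-b)}\le T-t+b+1$. By \eqref{eq:active} and Lemma~\ref{lem:conc}, except
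with probability at most $\gamma$,
\[
 a_v(t-b)\le T-t+M+b+1 .
\]
On the other hand, $k-n_v(t)\ge k-t-M=T-t+M+3b$. Together these give
\eqref{eq:room}.

(c) We have $n_v(T)\ge T-M=k_0$. Apply \eqref{eq:active} and \eqref{eq:s}.
\end{proof}

\section{Stage 2: completing the coloring}\label{sec:two}

Suppose that each vertex $v$ is also given an extra color $r(v)\notin L(v)$ and
a number $\lambda_v\in[0,1]$, both deterministic. The color $r(v)$ may belong to
the lists of other vertices.

After Stage 1, we define a coloring $f$ by going through the vertices in the
order $<$. On reaching $v$, let $A(v)=L(v)\setminus f(N^-(v))$. Note that
$|A(v)|\ge k-d\ge b$.
\begin{enumerate}
\item If $r(v)\notin f(N^-(v))$, then with probability $\lambda_v$ set
$f(v)=r(v)$ and call $v$ \emph{granted}.
\item If $v$ is not granted, and $\varphi(v)$ is defined and lies in $A(v)$, set
$f(v)=\varphi(v)$.
\item Otherwise choose $f(v)$ uniformly from the $b$ latest colors of $A(v)$,
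and call $v$ \emph{repaired}.
\end{enumerate}
Rules 1 and 3 use fresh independent randomness at each vertex. The coloring $f$
is always proper, and $f(v)\in L(v)\cup\{r(v)\}$.

\begin{proposition}\label{prop:repair}
Suppose that every vertex is granted with probability at most $\omega$. Then
every vertex is repaired with probability at most
\[
 \rho:=3Q^{4Q}\Bigl(\eta+\frac{2d\omega}M\Bigr)+d^{-3}.
\]
\end{proposition}

\begin{proof}
For real $t$ let
\[
 R(t)=\max_v\Pr[v\text{ is not active at time }t,\text{ and }v\text{ is repaired}].
\]
Then $R(t)=0$ for $t\le0$. Fix $t\in(0,T]$. We bound $R(t)$ in terms of
$R(t-b)$.

Call a vertex $u$ \emph{starved} if $A(u)$ contains at most $b-1$ colors of time
greater than $t$. We claim that
\begin{equation}\label{eq:starved}
 \Pr[u\text{ is starved}]\le\eta+Q\bigl(\omega+R(t-b)\bigr).
\end{equation}
Suppose that $u$ is starved and that \eqref{eq:room} holds at $u$. Then at least
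\[
 k-n_u(t)-(b-1)\ge a_u(t-b)+b
\]
vertices $x\in N^-(u)$ have $f(x)\in L(u)$ and $\tau(f(x))>t$. At least $b$ of
them are not active at time $t-b$. For such an $x$, the color $\varphi(x)$ is
undefined or has time at most $t-b$, so Rule 2 was not applied to $x$. Hence at
least $b$ vertices of $N^-(u)$ are either granted, or repaired and not active at
time $t-b$. The expected number of such vertices is at most $d(\omega+R(t-b))$.
Markov's inequality and Lemma~\ref{lem:good}(b) now give \eqref{eq:starved}.

Next suppose that $v$ is repaired and is not active at time $t$. Either $v$
retired without a color, or $\tau(\varphi(v))\le t$ and $\varphi(v)=f(u)$ for
some $u\in N^-(v)$. In the second case Rule 2 was not applied to $u$, because
$\varphi$ is proper. So one of the following three events occurs.

\smallskip
\noindent(i) \emph{The vertex $v$ retired without a color.} By
Lemma~\ref{lem:good}(a), this has probability at most $\eta$.

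\smallskip
\noindent(ii) \emph{Some $u\in N^-(v)$ is granted, and $\varphi(v)=r(u)$.} This
requires $r(u)\in L(v)$ and, by (P2), $\xi(v,r(u))\le1/M$. By (P3) and the rules
of Stage 2, whether $u$ is granted depends only on $\tau$ and on the randomness
at the vertices $x\le u$. It is therefore independent of $\xi(v,r(u))$. Summing
over $u$ shows that (ii) has probability at most $d\omega/M$.

\smallskip
\noindent(iii) \emph{Some $u\in N^-(v)$ is repaired, $f(u)=\varphi(v)$, and this
color has time at most $t$.} Then one of the $b$ latest colors of $A(u)$ has
time at most $t$, so $u$ is starved. Condition on all of Stage 1, and on Stage 2
up to and including Rule 1 at $u$. This determines $\varphi(v)$, whether $u$ is
starved, and whether $u$ is repaired. Rule 3 then picks $\varphi(v)$ with
probability at most $1/b$. Summing over $u$ shows that (iii) has probability at
most $Q\max_u\Pr[u\text{ is starved}]$.

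\smallskip
Put $\beta=\eta+2d\omega/M$. We combine these three bounds with
\eqref{eq:starved}, and use $1+Q\le Q^2$ and $M\le d$, to obtain
\[
 R(t)\le\eta+\frac{d\omega}M+Q\eta+Q^2\bigl(\omega+R(t-b)\bigr)
 \le Q^2\bigl(\beta+R(t-b)\bigr).
\]
Starting from $t=T$, we reach a nonpositive time after
$n=\lceil T/b\rceil\le k/b\le2Q$ steps. Therefore
\[
 R(T)\le\beta\sum_{i=1}^nQ^{2i}\le2\beta Q^{4Q}.
\]
By Lemma~\ref{lem:good}(c), each vertex is repaired with probability at most
$R(T)+\eta+d^{-3}\le\rho$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pack}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=\lceil8d\ln\ln d/\ln d\rceil$. Then
\[
 k+1=d+(24+o(1))\frac{d\ln\ln d}{\ln d},
\]
so $k\le2d$ and $k+1\le K$ for large $d$. For each $v$ choose a $k$-element set
$L'(v)\subseteq L(v)\setminus\{r(v)\}$. We run Stages 1 and 2 with the lists
$L'(v)$, taking the requests as the extra colors. The outcome is an
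$L$-coloring. It remains to choose the numbers $\lambda_v$.

We first show the following.
\begin{quote}
$(*)$ If every vertex is granted with probability at most $1/(d+1)$, then
$\Pr[f(v)=c]\le1/(d+1)$ for every vertex $v$ and every color $c$.
\end{quote}
Since $Q\le\ln d/(8\ln\ln d)$, we have $Q^{4Q}\le d^{1/2}$. With
$\omega=1/(d+1)$ we have $2d\omega/M\le d^{-3/4}$. So
Proposition~\ref{prop:repair} applies with $\rho\le4d^{-1/4}$ for large $d$. A
repaired vertex takes any given color with conditional probability at most
$1/b$. Hence, for $c\in L'(v)$, \eqref{eq:marg} gives
\[
 \Pr[f(v)=c]\le\frac1k+\frac{4d^{-1/4}}b .
\]
As $b=d^{1-o(1)}$, for large $d$ we have
\[
 \frac1{d+1}-\frac1k=\frac{k-d-1}{k(d+1)}\ge\frac{3b}{4d^2}
 \ge\frac{4d^{-1/4}}b .
\]
This proves $(*)$ for $c\in L'(v)$. The only other color that $v$ can take is
$r(v)$, and it takes this color exactly when it is granted. So $(*)$ holds.

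Start with all $\lambda_v=0$, and reset these numbers one at a time in the order
$<$. Suppose that, when we reach $v$, every $u<v$ is granted with probability
exactly $1/(d+1)$. The remaining vertices are never granted at this point, so
$(*)$ applies. Consequently
\[
 \alpha_v:=\Pr[r(v)\notin f(N^-(v))]\ge1-\frac d{d+1}=\frac1{d+1}.
\]
Set $\lambda_v=1/((d+1)\alpha_v)\le1$. This does not affect the vertices before
$v$, and now $v$ is granted with probability exactly $1/(d+1)$. At the end,
$\Pr[f(v)=r(v)]=1/(d+1)$ for every $v$.

If requests are made only on a set $\widehat V$, give the other vertices
arbitrary requests. The expected number of satisfied requests in $\widehat V$ is
$|\widehat V|/(d+1)$, so $G$ is $(K,\frac1{d+1})$-flexible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Take $b=\lceil d^{3/4}\ln d\rceil$. Then $k+1=d+(39+o(1))d^{3/4}\ln d$, so again
$k\le2d$ and $k+1\le K$ for large $d$. Since $Q\le d^{1/4}/\ln d$, we have
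$Q^{4Q}\le\exp(d^{1/4})$.

Let $L'$ be any $k$-assignment. Run Stages 1 and 2 with all $\lambda_v=0$, so
that the outcome is an $L'$-coloring. Proposition~\ref{prop:repair} applies with
$\omega=0$ and
\[
 \rho\le15d\exp\bigl(-\tfrac13d^{1/4}\bigr)+d^{-3}\le\frac1{k(k+1)}
\]
for large $d$. Let $c\in L'(v)$. If $f(v)\ne c$, then $v$ is repaired or
$\varphi(v)$ is one of the other $k-1$ colors of $L'(v)$. By \eqref{eq:marg},
\begin{equation}\label{eq:near}
 \Pr[f(v)=c]\ge1-\frac{k-1}k-\rho\ge\frac1{k+1}.
\end{equation}

Now let $L$ be a $(k+1)$-assignment with weights $w$. Form $L'(v)$ by deleting
from $L(v)$ a color of least weight, and call this weight $\nu_v$. Take the
random $L'$-coloring above. By \eqref{eq:near},
\[
 \E\,w(v,f(v))\ge\nu_v+\frac1{k+1}\sum_{c\in L'(v)}\bigl(w(v,c)-\nu_v\bigr)
 =\frac1{k+1}\sum_{c\in L(v)}w(v,c).
\]
Summing over $v$ shows that $G$ is weighted $(k+1,\frac1{k+1})$-flexible. By the
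minimax theorem, every $(k+1)$-assignment has a random coloring in which each
vertex takes each color of its list with probability at least $1/(k+1)$, and
hence exactly $1/(k+1)$.

Finally, given lists of size $K\ge k+1$, choose a uniformly random
$(k+1)$-element sublist at every vertex, and then sample such a coloring from
the sublists. Each color of the original list has probability
$\frac{k+1}K\cdot\frac1{k+1}=\frac1K$.
\end{proof}

\section{Short lists}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $k=d+1+m$, where $m=1$ in part (a). Let $L$ be a $k$-assignment with weights
$w$, and put $w(v,c)=0$ for $c\notin L(v)$.

\emph{Decomposing the weights.} For each color $c$, start with the residual
weights $w(\cdot,c)$, and repeat the following step while one of them is
positive. Let $v$ be the last vertex of positive residual weight. Let $S$
consist of $v$ and all vertices of $N^-(v)$ of positive residual weight, and let
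$y$ be the least residual weight in $S$. Subtract $y$ from the residual weight
of every vertex in $S$, make a \emph{record} $(c,v,S,y)$, and call $v$ a
\emph{$c$-center}.

Each step makes a positive residual weight zero, so the procedure ends. Then
$w(u,c)$ is the sum of $y$ over the records $(c,v,S,y)$ with $u\in S$. In
particular, the total weight is $\sum y|S|$, summed over all records.

For a record $(c,v,S,y)$, put $O=N^-(v)\setminus S$. No vertex $u\in O$ is a
$c$-center. Indeed, the previous records for $c$ have centers at least $v$, and
from this record on the residual weight of $u$ is zero.

\emph{The coloring.} Give the colors independent uniform times in $[0,1]$. Each
vertex \emph{reserves} the $m$ earliest colors of its list, and picks one of
them uniformly at random as its \emph{favorite}. Color the vertices in the order
$<$. A vertex $v$ takes its favorite $c$ if $v$ is a $c$-center and $c$ is
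unused on $N^-(v)$. Otherwise it takes any of its $d+1$ unreserved colors that
is unused on $N^-(v)$. This gives an $L$-coloring $f$.

Call a record $(c,v,S,y)$ \emph{good} if $c$ is the favorite of $v$ and every
$u\in O$ with $c\in L(u)$ reserves $c$. In that case no vertex of $O$ takes $c$.
So either a vertex of $S\setminus\{v\}$ takes $c$, or $v$ does. It follows that
$\sum_uw(u,f(u))$ is at least the sum of $y$ over the good records. To obtain
the ratio $\epsilon$, it therefore suffices to show that each record is good
with probability at least $\epsilon|S|$.

(a) Let $j=|O|+1$, so that $|S|\le k-j$. The record is good if $c$ is the
earliest color in the union of those lists $L(u)$, $u\in O\cup\{v\}$, that
contain $c$. This union has at most $jk$ colors. Hence
\[
 \frac{\Pr[\text{good}]}{|S|}\ge\frac1{kj(k-j)}\ge\frac4{k^3}.
\]

(b) Put $t_0=\frac m{ek}(d+1)^{-1/m}<1$, and condition on $c$ having time $t$.
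The probability that some $u\in O\cup\{v\}$ with $c\in L(u)$ does not reserve
$c$ is at most
\[
 (d+1)\binom{k-1}mt^m\le(d+1)\Bigl(\frac{ekt}m\Bigr)^m=(t/t_0)^m .
\]
Therefore
\[
 \Pr[\text{good}]\ge\frac1m\int_0^{t_0}\bigl(1-(t/t_0)^m\bigr)\,dt
 \ge\frac{t_0}{2m}=\frac1{2ek(d+1)^{1/m}} .
\]
Since $|S|\le d+1$, the result follows.
\end{proof}

\section{What remains open}

Theorems~\ref{thm:main} and~\ref{thm:pack} determine the leading term of the
list size. They require $d$ to be large, and we have not optimized $d_0$ or the
constants. We do not know whether the error terms can be reduced to $O(1)$. We
also do not settle the question from~\cite{Adak} of whether the ratio
$\Omega(d^{-2})$ holds for lists of size exactly $d+2$.
Theorem~\ref{thm:short} attains this ratio with $d+O(\log d)$ colors.

\end{document}
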